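\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{{\mathsf T}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\enc}{\operatorname{enc}}
\newcommand{\SPER}{\textsc{Shortest-Path Euclidean Reweighting}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{The Optimal Exponent for Making Shortest-Path Metrics Euclidean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\SPER{} asks whether at most $k$ edge weights of a graph can be changed so that its shortest-path metric embeds isometrically into $\R^d$. Bentert, Fomin, Golovach, and Ramanujan solved this problem in $2^{O(k^2)}n^{O(k)}$ arithmetic operations, with $d$ as part of the input.

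We solve it in $k^{O(k)}m^kn^{O(1)}$ operations on graphs with $n$ vertices and $m$ edges. This removes the factor $2^{O(k^2)}$ and brings the exponent of $n$ down to $2k+O(1)$. The bound follows from showing that the problem is fixed-parameter tractable in $k$ alone once the editable edges are prescribed.

We also show that the coefficient $2$ is optimal. Under the Strong Exponential Time Hypothesis, no algorithm runs in time $f(k)n^{(2-\varepsilon)k}$, for any function $f$ and any $\varepsilon>0$, even on complete graphs whose weights already form a metric.
\end{abstract}

\section{Introduction}

When distances are measured only along the edges of a graph, the remaining distances are often estimated by shortest paths. A few wrong measurements may then destroy the Euclidean structure of the whole metric. Bentert, Fomin, Golovach, and Ramanujan~\cite{BFGR} introduced the problem of undoing such errors. Below, $\dist_{G,w}$ is the shortest-path metric of $G$ under the weights $w$.

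\begin{center}
\fbox{\parbox{0.94\linewidth}{
\textbf{\SPER}

\smallskip
\emph{Input.} A connected graph $G=(V,E)$, weights $w\colon E\to\R_{>0}$, a budget $k$, and a dimension $d$.

\smallskip
\emph{Question.} Are there weights $w'\colon E\to\R_{>0}$, different from $w$ on at most $k$ edges, such that $\dist_{G,w'}$ has an isometric embedding into $\R^d$?}}
\end{center}

A solution involves a discrete choice of edges and a continuous choice of weights. The algorithm of~\cite{BFGR} tries all sets of $k$ edges and spends $2^{O(k^2)}n^{O(k)}$ operations on each. This second cost arises because one new weight can affect $\Omega(n^2)$ distances, and the affected pairs depend on its value. We determine how much of each cost is necessary.

\subsection{Our results}

Throughout, $n=|V|$, $m=|E|$, and $L$ is the binary encoding length of a rational input. Our main result improves \cite[Theorem~1]{BFGR}.

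\begin{theorem}\label{thm:main}
\SPER{} can be solved in $k^{O(k)}m^kn^{O(1)}$ arithmetic operations. On rational input it can be solved in $k^{O(k)}m^kn^{O(1)}\poly(L)$ bit operations, including the computation of exact real algebraic weights on yes-instances.
\end{theorem}

No hidden constant depends on $d$. Since we may assume $k\le m\le n^2$, the bound is at most $n^{O(k)}$, with no further factor, and also at most $k^{O(k)}n^{2k+O(1)}$. We complement it with a lower bound under the Strong Exponential Time Hypothesis (SETH).

\begin{theorem}\label{thm:lower}
Assume SETH. For every $\varepsilon>0$ and every sufficiently large constant $k$, \SPER{} with budget $k$ cannot be solved in time $O(n^{(2-\varepsilon)k})$. This holds even if $G$ is complete and the weights are integers of size at most $n^{\varepsilon k}$ that satisfy all triangle inequalities strictly.
\end{theorem}

In particular, SETH excludes running time $f(k)n^{(2-\varepsilon)k}\poly(L)$ for every function $f$. Under SETH, the best exponent of $n$ for budget $k$ is therefore $(2+o(1))k$. The hard instances have dimension $d=n-O(k)$.

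Theorem~\ref{thm:main} follows by trying all sets of $k$ edges in the next result. It shows that choosing the edges is the only reason why the exponent depends on $k$.

\begin{theorem}\label{thm:fixed}
Given $G$, $w$, $d$, and a set $F$ of $k$ edges, one can decide in $k^{O(k)}n^{O(1)}$ arithmetic operations whether the edges of $F$ can be given positive weights so that the shortest-path metric embeds isometrically into $\R^d$. On rational input, $k^{O(k)}n^{O(1)}\poly(L)$ bit operations suffice to decide this and to find such weights.
\end{theorem}

\subsection{Prior work on metric editing and fine-grained hardness}

\subparagraph{Euclidean reweighting.}
Besides their algorithm, Bentert et al.~\cite{BFGR} prove \textsf{W[1]}-hardness in every dimension. Their reduction triples the parameter, so it also excludes time $f(k)n^{o(k)}$ under the Exponential Time Hypothesis. We reuse three of their ideas: shortest paths are embedded on segments, distances are piecewise affine in the new weights, and the Gram criterion can be read from a characteristic polynomial.

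\subparagraph{Metric editing and completion.}
If entries of a complete distance matrix are edited directly, an edit affects no other entry. That problem can be solved in time $(dk)^{O(d+k)}+n^{O(1)}$~\cite{BFGRS}, and it has approximation schemes in fixed dimension~\cite{BDMN,Fan}. Parameterized algorithms for filling in missing entries appear in~\cite{FGRS}. These results treat $d$ as a constant or a parameter.

\subparagraph{Encoding Boolean vectors by numbers.}
Williams~\cite{Wil} and Chen~\cite{Chen} packed Boolean coordinates into integers to prove SETH-hardness of geometric problems in low dimension. Saha, Xu, and Ye~\cite{SXY} reached all constructible superconstant dimensions using towers of number fields. Section~\ref{sec:encoding} adapts their approach from inner products to polynomials of any fixed degree. The use of such towers for codes goes back to Lenstra~\cite{Len} and Guruswami~\cite{Gur}. Expressing polynomial equations by additions and inversions is an idea of Abrahamsen, Adamaszek, and Miltzow~\cite{AAM}.

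\subsection{Our methods}

\paragraph*{Finding the edited lines}
Fix $F$ and a Euclidean realization. Any two vertices that are closer than in $G-F$ lie on one of the at most $k$ lines through the edges of $F$. Between endpoints of these edges, the vertices on a line are easy to identify. The difficulty lies in the two rays at its ends, since guessing the last vertex of every ray would cost $n^{2k}$. We show that the distances in $G-F$ always reveal one more ray among $O(k^6)$ candidates, as long as another ray is needed. This leaves $k^{O(k)}$ affine formulas for the distance matrix.

\paragraph*{Compressing the Gram matrix}
In each formula, the variable part of the Gram matrix vanishes on a fixed subspace of codimension $O(k^2)$. A Schur complement reduces the Gram test to a matrix of order $O(k^2)$.

\paragraph*{Making one edit choose two items}
For the lower bound, we split the variables of a formula into almost $2k$ groups. Each group has a list of vertices, one for each of its assignments. Two lists form a block that is slightly non-Euclidean and can be repaired by editing any edge between them. A few anchor vertices are forced into the span of the blocks, which yields equations for sums of data attached to the edited edges. A further $o(k)$ edits evaluate a polynomial on these sums, and this polynomial checks all clauses at once.

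\section{Preliminaries}

Graphs are simple and undirected, and $[t]=\{1,\dots,t\}$. The arithmetic model charges one unit for an exact field operation or comparison. By the \emph{Gram criterion}~\cite{Sch}, a symmetric nonnegative matrix $D$ with zero diagonal is the distance matrix of points in $\R^d$ exactly when the matrix $\bigl(\frac12(D_{uo}^2+D_{vo}^2-D_{uv}^2)\bigr)_{u,v\ne o}$ is positive semidefinite of rank at most $d$. Here $o$ is any fixed index.

\begin{lemma}[\cite{BPR}]\label{lem:bpr}
All sign vectors attained by $s$ real polynomials of degree at most $\Delta$ in $k$ variables can be listed in $(s\Delta+2)^{O(k)}$ arithmetic operations. For integer coefficients of bit length $\tau$, the list and an exact algebraic point for each sign vector can be computed in $(s\Delta+2)^{O(k)}\poly(\tau)$ bit operations.
\end{lemma}

By the sparsification lemma~\cite{IPZ}, SETH~\cite{IP} implies the following. For every $\varepsilon>0$ there are $q$ and $c$ such that satisfiability of $q$-CNF formulas with $N$ variables and at most $cN$ clauses cannot be decided in time $O(2^{(1-\varepsilon)N})$.

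\section{Few formulas for the shortest-path distances}\label{sec:layouts}

Fix a set $F$ of $k\ge1$ edges, and call their endpoints \emph{terminals}. Let $\delta$ denote distance in $G-F$ under $w$, with value $\infty$ between different components. A \emph{realization} is an isometric embedding of $\dist_{G,w'}$ into $\R^d$, for positive weights $w'$ that agree with $w$ outside $F$. We identify vertices with their images, which are distinct, and write $|uv|$ for Euclidean distance.

A \emph{layout} is a family of at most $k$ sequences of distinct vertices, called \emph{tracks}, any two of which share at most one vertex. It defines a matrix $D(x)$ that is affine in $x=(x_e)_{e\in F}$. Two consecutive vertices $a,b$ of a track form a \emph{step}. Its length is $x_{ab}$ if $ab\in F$ and $\delta(a,b)$ otherwise. If $u$ and $v$ lie on a common track, then $D_{uv}(x)$ is the total length of the steps between them. Otherwise $D_{uv}(x)=\delta(u,v)$. We require all these values to be finite. A layout \emph{fits} a realization if setting $x_{ab}=|ab|$ for $ab\in F$ gives $D_{uv}(x)=|uv|$ for all $u,v$.

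\begin{proposition}\label{prop:layouts}
In $k^{O(k)}n^{O(1)}$ operations one can compute $k^{O(k)}$ layouts such that every realization is fitted by one of them.
\end{proposition}

For the proof, fix a realization. We always have $\delta(u,v)\ge|uv|$, and we call the pair $uv$ \emph{shortened} if the inequality is strict. The vertices of a shortest path lie in order on a segment. Hence
\begin{equation}\label{eq:short}
\text{if $uv$ is shortened, then the segment $[u,v]$ contains both ends of an edge of $F$.}
\end{equation}
The triangle inequality also shows that
\begin{equation}\label{eq:between}
\text{if $\delta(u,z)+\delta(z,v)=\delta(u,v)=|uv|$, then $z\in[u,v]$.}
\end{equation}

An \emph{edited line} is a line through both ends of an edge of $F$. Its \emph{core} consists of its two extreme terminals and all vertices between them. Its other vertices form two possibly empty \emph{rays}. The \emph{base} of a ray is the extreme terminal next to it, and a ray is ordered away from its base. There are at most $2k$ rays. By~\eqref{eq:short}, no pair within a ray together with its base is shortened.

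\subsection{Determining the cores}

The \emph{pattern} of the realization records the ordered list of all terminals on each edited line, and which edges of $F$ are shortened.

\begin{lemma}\label{lem:pattern}
One can list $k^{O(k)}$ candidates for the pattern in $k^{O(k)}$ operations. Given the pattern, the cores and their orders can be computed in polynomial time.
\end{lemma}

\begin{proof}
A generic linear map to $\R^2$ gives the terminals distinct first coordinates and keeps noncollinear triples noncollinear. The ordered lists are then determined by the signs of the orientation determinants and of the differences of first coordinates. These are $O(k^3)$ polynomials of degree at most two in at most $4k$ variables, so Lemma~\ref{lem:bpr} applies. There are $2^k$ choices for the shortened edges.

Let $a,b$ be consecutive terminals on an edited line. If a vertex $z$ lies strictly between them, then $az$ and $zb$ are not shortened by~\eqref{eq:short}. This gives $\delta(a,z)+\delta(z,b)=\delta(a,b)=|ab|$. So if $ab$ is a shortened edge of $F$, there is no such $z$. In every other case $ab$ is not shortened by~\eqref{eq:short}. By~\eqref{eq:between}, the vertices on $[a,b]$ are then exactly those with $\delta(a,z)+\delta(z,b)=\delta(a,b)$. They are ordered by $\delta(a,z)$.
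\end{proof}

\subsection{Determining the rays}

Call a vertex of a ray \emph{decisive} for that ray if it is the last vertex or has position at least $k$. For distinct vertices $b,v$ with $\delta(b,v)<\infty$, let
\[
I(b,v)=\{z\ne b:\delta(b,z)+\delta(z,v)=\delta(b,v)\},\qquad
Z(b,v)=\{z:\delta(b,v)+\delta(v,z)=\delta(b,z)<\infty\}.
\]

\begin{lemma}\label{lem:decisive}
Let $\rho$ be a ray with base $b$ on the edited line $\ell$, let $b'$ be the other extreme terminal of $\ell$, and let $v\in\rho$.
\begin{enumerate}
\item The set $Z(b,v)$ contains $v$ and all later vertices of $\rho$. If $z\in Z(b,v)\setminus\rho$, then $uz$ is shortened for every vertex $u\ne v$ on $[b,v]$.
\item If $v$ is decisive, then $\rho$ equals $I(b,v)$ or
\[
I(b,v)\cup\{z\in Z(b,v): z\text{ is not in the core of }\ell,\ \delta(b,z)<\delta(b',z)\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\delta$ is the Euclidean distance on $\rho\cup\{b\}$, the first assertion holds. By~\eqref{eq:between}, the set $I(b,v)$ is the part of $\rho$ up to and including $v$. If $z\in Z(b,v)\setminus\rho$, then $v\notin[u,z]$, and so
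\[
\delta(u,z)\ge\delta(b,z)-\delta(b,u)=|uv|+\delta(v,z)\ge|uv|+|vz|>|uz|.
\]

If $v$ is last, then $\rho=I(b,v)$. Suppose that $v$ has position at least $k$. Then there are at least $k$ choices of $u$ in the first part. A vertex $z\in Z(b,v)$ outside $\ell$ would lie on $k$ distinct edited lines other than $\ell$, which is impossible. Thus $Z(b,v)\subseteq\ell$. Every $z\in\rho$ satisfies $\delta(b,z)=|bz|<|b'z|\le\delta(b',z)$, and the opposite inequality holds on the other ray of $\ell$.
\end{proof}

Suppose that the pattern is given and that the vertex sets of some rays are \emph{known}. Let $K_\ell$ be the union of the core and the known rays of $\ell$. A pair is \emph{covered} if it lies in some $K_\ell$. A terminal belongs to the core of every edited line through it. By~\eqref{eq:short},
\begin{equation}\label{eq:unknown}
\text{if $a$ is a terminal and $az$ is shortened and uncovered, then $z$ lies on an unknown ray.}
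\end{equation}

\begin{lemma}\label{lem:ray}
In polynomial time one can produce $O(k^6)$ proposals, each naming an unknown ray and a vertex set for it. If some shortened pair is uncovered, then at least one proposal is correct.
\end{lemma}

\begin{proof}
We first find a vertex on an unknown ray. Let $uu'$ be shortened and uncovered. Both vertices lie on an edited line $\ell$, and one of them, say $u'$, lies on an unknown ray of $\ell$. Let $b$ be its base, and let $a$ be the terminal on $[u,u']$ closest to $u$. By~\eqref{eq:short}, $a$ exists and $\delta(u,a)=|ua|$. Therefore $\delta(a,u')\ge\delta(u,u')-|ua|>|au'|$, and
\[
\delta(a,u')-\delta(b,u')>|au'|-|bu'|=|ab|.
\]
The pair $au'$ is uncovered, because $\ell$ is the only line through it.

Among the vertices $v\ne a$ for which $av$ is uncovered and $\delta(b,v)<\infty$, choose one that maximizes $\delta(a,v)-\delta(b,v)$. The value $\infty$ is allowed. Since $u'$ is a candidate, $\delta(a,v)>|ab|+\delta(b,v)\ge|av|$. By~\eqref{eq:unknown}, $v$ lies on an unknown ray $\rho$. Let $c$ be its base.

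We next find a decisive vertex. Let $Z$ be the set of $z\in Z(c,v)$ for which $cz$ is uncovered. It contains the last vertex of $\rho$. By Lemma~\ref{lem:decisive}(1) and~\eqref{eq:unknown}, every vertex of $Z$ lies on an unknown ray. Take any $Z'\subseteq Z$ of size $\min\{|Z|,2k^2\}$. If $Z'=Z$, then $Z'$ contains the last vertex of $\rho$. Otherwise some unknown ray contains at least $k$ vertices of $Z'$. In both cases $Z'$ contains a decisive vertex of an unknown ray.

The algorithm tries all $O(k^3)$ triples $(a,b,c)$ of terminals and computes $v$ and $Z'$ for each. It then tries every vertex of $Z'$, every unknown ray, and both sets in Lemma~\ref{lem:decisive}(2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:layouts}]
For each candidate pattern, start with no known rays and branch on the proposals of Lemma~\ref{lem:ray}. Order each proposed ray by $\delta$-distance from its base, and skip any choice for which a required object does not exist. The search tree has depth at most $2k$, so it has $k^{O(k)}$ nodes. At every node, output the ordered sets $K_\ell$ if they form a layout.

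Following the correct pattern and correct proposals, we reach a node at which every shortened pair is covered. There, each step joins consecutive vertices of an edited line, so by~\eqref{eq:short} it is an edge of $F$ or is not shortened. Thus covered pairs receive their Euclidean distance. Uncovered pairs receive $\delta(u,v)=|uv|$.
\end{proof}

\section{A Gram matrix test of bounded size}

\begin{lemma}\label{lem:compress}
Given a layout, one can in polynomial time either conclude that $D(x)$ embeds into $\R^d$ for no $x>0$, or compute an integer $d'\ge0$ and a symmetric matrix $A'(x)$ of order $O(k^2)$ with the following properties. Its entries have degree at most two. For $x>0$, the matrix $D(x)$ embeds into $\R^d$ if and only if $A'(x)$ is positive semidefinite of rank at most $d'$.
\end{lemma}

\begin{proof}
Consider the matrix of squares $D_{uv}(x)^2$ as a polynomial in $x$. Each edge of $F$ is a step of at most one track. Let $\pi(u)$ be the total length of the steps before $u$ on this track at $x=0$. The coefficient of $x_e$ has entries $2(\pi(v)-\pi(u))$ for $u$ before $e$ and $v$ after $e$, the symmetric entries, and zeros elsewhere. Its rank is at most four. The coefficient of $x_ex_f$, where possibly $e=f$, is constant on one rectangle and its transpose and zero elsewhere. Its rank is at most two.

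The Gram matrix $B(x)$ is obtained by multiplying the matrix of squares by constant matrices on both sides. So the coefficients of its $O(k^2)$ nonconstant monomials have rank at most four, and their common kernel has codimension $h=O(k^2)$. In a basis extending a basis of this kernel, the quadratic form $B(x)$ becomes
\[
\begin{pmatrix}A(x)&C\\ C^\tr&M\end{pmatrix},
\]
where $A(x)$ has order $h$ and $C,M$ are constant. If $M$ is not positive semidefinite, we reject. Otherwise we choose the basis of the kernel so that $M=M_1\oplus0\oplus0$ and $C=(C_1\ C_2\ 0)$, with $M_1$ positive definite and $C_2$ having at most $h$ columns. Then $B(x)$ is congruent to $M_1\oplus A'(x)\oplus0$, where
\[
A'(x)=\begin{pmatrix}A(x)-C_1M_1^{-1}C_1^\tr&C_2\\ C_2^\tr&0\end{pmatrix}.
\]
Put $d'=d-\operatorname{rank}M_1$, and reject if $d'<0$. The claim follows from the Gram criterion.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:fixed} and~\ref{thm:main}]
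Let $w_x$ equal $x$ on $F$ and $w$ elsewhere. For each layout of Proposition~\ref{prop:layouts}, we test whether some $x>0$ satisfies
\begin{equation}\label{eq:test}
D_{uv}(x)\le w_x(uv)\text{ for all }uv\in E,\qquad\text{and}\qquad D(x)\text{ embeds into }\R^d.
\end{equation}
A layout that fits a realization passes this test. Conversely, suppose that~\eqref{eq:test} holds. Each $D_{uv}(x)$ is the $w_x$-length of a walk from $u$ to $v$, so $D(x)\ge\dist_{G,w_x}$. Being Euclidean, $D(x)$ satisfies the triangle inequality, so the edge inequalities give $D(x)\le\dist_{G,w_x}$. Hence $w_x$ is a solution.

The linear part of $D_{uv}(x)$ is determined by the first and last step in $F$ between $u$ and $v$. There are therefore $O(k^2)$ different linear parts. Among the inequalities for edges outside $F$, we keep the strongest one for each linear part. In total, $O(k^2)$ linear inequalities remain.

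Apply Lemma~\ref{lem:compress}. Let $c_j(x)$ be the $j$th elementary symmetric function of the eigenvalues of $A'(x)$. These are the coefficients of $\det(tI+A'(x))$. As in~\cite[Section~6]{BFGR}, the required condition is that $c_j(x)\ge0$ for all $j$ and $c_j(x)=0$ for $j>d'$. Indeed, nonnegative coefficients exclude positive roots $t$, and hence negative eigenvalues. The rank is then the largest $j$ with $c_j(x)\ne0$.

The $c_j$ are $O(k^2)$ polynomials of degree $O(k^2)$ in $k$ variables. They have $k^{O(k)}$ monomials and can be computed by Newton's identities in $k^{O(k)}$ operations. Lemma~\ref{lem:bpr} now decides~\eqref{eq:test} in $k^{O(k)}$ operations.

On rational input, the finite values of $\delta$ have polynomial bit length. Lemma~\ref{lem:compress} uses a constant number of successive Gaussian eliminations and matrix products. Thus the coefficients of $A'(x)$ and of the $c_j$ have bit length $\poly(n,L)$ after denominators are cleared. The bit version of Lemma~\ref{lem:bpr} completes the proof of Theorem~\ref{thm:fixed}.

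For Theorem~\ref{thm:main}, the case $k=0$ is the Gram criterion. Otherwise assume $k\le m$. An edge of $F$ may keep its weight, so it suffices to try the $\binom mk$ sets of exactly $k$ edges.
\end{proof}

\section{A tight lower bound under SETH}

We first remove shortest paths from the problem. We then show how edits select items from lists and test a polynomial equation on their sum. Finally, we express satisfiability by such equations.

\subsection{From inner products to shortest paths}

Call a number \emph{admissible} if it equals $1-\omega^2$ for a rational $\omega\in(3/4,3/2)$. In \textsc{Gram Editing} we are given integers $k,d_0$ and a symmetric matrix $B$, indexed by a set $X$, with unit diagonal and admissible off-diagonal entries. We ask for pairwise distinct unit vectors $p_u\in\R^{d_0}$, $u\in X$, with $\langle p_u,p_v\rangle=B_{uv}$ for all but at most $k$ unordered pairs. We call the exceptional pairs \emph{edited}.

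\begin{lemma}\label{lem:sphere}
Let $O$ be a set of $4k+3$ points with rational distances on a circle of radius $1/4$. Weight the complete graph on $X\cup O$ by these distances inside $O$, by $3/4$ between $O$ and $X$, and by $\sqrt{1-B_{uv}}$ inside $X$. These weights satisfy all triangle inequalities strictly. With budget $k$ and dimension $d_0+2$, they form an instance of \SPER{} equivalent to $(B,k,d_0)$.
\end{lemma}

For example, one can take the points at angles $4\arctan j$ for $j\in[4k+3]$.

\begin{proof}
Strictness holds because no three points of $O$ are collinear, their distances are at most $1/2$, and the weights inside $X$ lie in $(3/4,3/2)$. Center the circle at the origin of $\{0\}\times\R^2$. Given vectors $p_u$, place $u$ at $(p_u/\sqrt2,0)$. Its distance from each point of $O$ is $3/4$, and $|uv|^2=1-\langle p_u,p_v\rangle$. Giving the edited pairs their Euclidean lengths yields a solution.

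Conversely, consider a realization with edit set $F$. An unedited edge with no vertex in the interior of its segment has weight equal to its length. By strictness, any three consecutive vertices on a line must therefore include both ends of an edge of $F$. The consecutive triples that contain a given edge cover at most four vertices. So at most $4k$ vertices are incident with $F$ or belong to a collinear triple.

Hence $O$ has three vertices all of whose edges have length equal to their original weight. After an isometry, these three are in their original positions. Distances to them determine the projection of any point to their plane and its distance from that plane. Thus all of $O$ is in its original position, and each $u\in X$ is at $(p_u/\sqrt2,0)$ for a unit vector $p_u$. No vertex lies strictly between two such points. Therefore $\langle p_u,p_v\rangle=B_{uv}$ whenever $uv\notin F$.
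\end{proof}

\subsection{Selecting two items with one edit}

Let $\nu\ge3$, and let $\beta=1-(1-\frac1{2\nu-1})^2$, which is admissible. Since $1/\beta=\nu-\frac{\nu-1}{4\nu-3}$,
\begin{equation}\label{eq:beta}
\nu-\tfrac14<1/\beta<\nu-\tfrac15,\qquad 1-\nu(\nu-1)\beta^2>\tfrac1{2\nu}.
\end{equation}
It follows that the equation
\begin{equation}\label{eq:s}
(s-\nu)(s-\nu+1)=\nu(\nu-1)\beta^2s^2
\end{equation}
has one root in $(0,\nu)$ and one root $s\in(\nu,4\nu^2)$. Put $\kappa=s-\nu+\nu\beta s$, so that $0<\kappa<12\nu^2$.

The \emph{selector} $\Gamma$ is indexed by two \emph{sides} $Y_1,Y_2$ of size $\nu$. It is the identity on each side and has all entries between the sides equal to $\beta$. Write $\one_1,\one_2$ for the indicator vectors of the sides, and $\one=\one_1+\one_2$. The selector is not positive semidefinite, since its quadratic form at $\one_1-\one_2$ equals $2\nu(1-\nu\beta)<0$.

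\begin{lemma}\label{lem:selector}
Call a symmetric matrix $\Gamma'$ a \emph{repair} if it differs from $\Gamma$ in one off-diagonal pair, is positive definite, and satisfies $\one_2^\tr\Gamma'^{-1}\one_1=0$.
\begin{enumerate}
\item Every repair edits a pair $u\in Y_1$, $v\in Y_2$, and satisfies $\Gamma'^{-1}\one=(1-\beta s)\one+\kappa(e_u+e_v)$.
\item Every pair $u\in Y_1$, $v\in Y_2$ has a repair whose inverse has operator norm at most $36\nu^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi=\Gamma'^{-1}\one_1$ and $s'=\one_1^\tr\xi>0$. If the edited pair lay inside $Y_1$, the rows in $Y_2$ would give $\xi_t=-\beta s'$ for all $t\in Y_2$. This contradicts $\one_2^\tr\xi=0$. By symmetry the pair does not lie inside $Y_2$ either. So $\Gamma'_{uv}=\beta+y$ for some $u\in Y_1$ and $v\in Y_2$. Positivity at $\one_1-\one_2$ forces $y<0$.

The unedited rows and the sums of $\xi$ over the two sides give
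\begin{equation}\label{eq:xi}
\xi_t=1\ (t\in Y_1\setminus\{u\}),\quad \xi_u=s'-\nu+1,\quad
\xi_t=-\beta s'\ (t\in Y_2\setminus\{v\}),\quad \xi_v=(\nu-1)\beta s'.
\end{equation}
Rows $u$ and $v$ then read
\begin{equation}\label{eq:rows}
s'-\nu=-y(\nu-1)\beta s',\qquad \nu\beta s'=-y(s'-\nu+1).
\end{equation}
Thus $s'>\nu$, and eliminating $y$ gives~\eqref{eq:s}. Hence $s'=s$. The vector $\zeta=\Gamma'^{-1}\one_2$ is obtained from $\xi$ by exchanging the sides. Adding $\xi$ and $\zeta$ proves the first part.

For the second part, define $\xi$ and $y$ by~\eqref{eq:xi} and~\eqref{eq:rows} with $s'=s$, and define $\zeta$ symmetrically. Then $\Gamma'\xi=\one_1$, $\Gamma'\zeta=\one_2$, and $\one_2^\tr\xi=0$. Write any vector as $c=\alpha\xi+\alpha'\zeta+z$, where $z$ sums to zero on each side. Cauchy--Schwarz gives $2|z_uz_v|\le z_u^2+z_v^2\le\frac{\nu-1}\nu\|z\|^2$. Since $|y|<1/((\nu-1)\beta)$, we obtain from~\eqref{eq:beta} that
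\[
c^\tr\Gamma'c=s(\alpha^2+\alpha'^2)+\|z\|^2+2yz_uz_v\ge s(\alpha^2+\alpha'^2)+\frac{\|z\|^2}{5\nu}.
\]
Finally, $\|\xi\|^2=\|\zeta\|^2\le3s^2$. Therefore $\|c\|^2\le9s^2(\alpha^2+\alpha'^2)+3\|z\|^2\le36\nu^2\,c^\tr\Gamma'c$.
\end{proof}

\subsection{Testing a polynomial on the selected items}

A \emph{circuit} consists of input gates, gates that take a rational linear combination of earlier gates, and gates that square an earlier gate. Fix a circuit with $S$ gates that computes a homogeneous polynomial $P$ in $h$ variables.

An instance of \textsc{List Sum} for $P$ consists of lists $A_1,\dots,A_g$, each with $\nu\ge3$ vectors from $\Z^h$. Repetitions are allowed, every list sums to zero, and all coordinates have absolute value at most an integer $W\ge1$. We ask for $a_j\in A_j$ with $P(a_1+\dots+a_g)=0$.

\begin{proposition}\label{prop:geometry}
For every $r\ge2$ there is an integer $k_0$ with $\binom r2\le k_0\le\binom r2+O(rS+S^2)$ such that the following holds for each fixed $k\ge k_0$. \textsc{List Sum} with $g=r(r-1)$ lists reduces in polynomial time to \SPER{} with budget $k$. The graph is complete and has $\Theta(\nu)$ vertices. Its weights are integers of size $O(\nu^5W)$ that satisfy all triangle inequalities strictly.
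\end{proposition}

The constant in the bound on $k_0$ is absolute. All other constants in this subsection may depend on the circuit, $r$, and $k$.

\begin{proof}
\emph{The equations.} Give each gate $i$ two positive variables $t_i^+,t_i^-$ with $t_i^++t_i^-=2$, and put $x_i=t_i^+-1$. Require $x_i=\sigma_i$ at the input gates, the defining relation at each linear gate, and $x_i=0$ at the output gate. A relation $x_i=x_j^2$ is equivalent to $1/t_j^++1/t_j^-=2/t_i^-$. These are $J=2S+1$ equations, each affine in the $2S$ variables and their inverses. Substitute $t=(1-y)/(1+y)$ with $y\in(-1,1)$ for every variable. Since $t^{\pm1}=\frac{2\mp2y}{1-y^2}-1$, the system takes the form
\begin{equation}\label{eq:system}
\sigma+f_0+\sum_{i=1}^{2S}\frac{f_i-y_if_i'}{1-y_i^2}=0
\end{equation}
with fixed vectors $f_i,f_i'\in\Q^J$. Here and below, vectors of length $h$ are padded with zeros.

If~\eqref{eq:system} has a solution in $(-1,1)^{2S}$, then $P(\sigma)=0$. Conversely, suppose that $P(\sigma)=0$ and $\|\sigma\|_\infty$ is below a suitable positive constant. Then all gate values lie in $[-1/2,1/2]$, and there is a solution with all $|y_i|\le1/3$.

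\smallskip
\emph{The construction.} We build an instance of \textsc{Gram Editing}. Let $\eta=1/(C\nu^2)$ for a large integer constant $C$, and put $\theta=\eta/W$ and $\gamma=1-(1-\eta)^2$.

The index set consists of \emph{anchors} and \emph{blocks}. The anchors are $z_0,z_1,\dots,z_r$ and $z_j^+,z_j^-$ for $j\in[J]$. Write $e_a,e_j^\pm$ for the corresponding coordinate vectors. The matrix $B$ is the identity on the anchors and zero between different blocks. The \emph{profile} of a block element is the vector of its entries with the anchors. For $f\in\Q^J$, define
\[
\enc(f)=\sum_{j=1}^J\Bigl(\bigl(1-(1-\eta f_j)^2\bigr)e_j^++\bigl(1-(1+\eta f_j)^2\bigr)e_j^-\Bigr),
\]
where in this formula $f_j$ is the $j$th coordinate of $f$. The entries at $z_j^+$ and $z_j^-$ differ by $4\eta f_j$.

For each $1\le a<b\le r$ there is a block with matrix $\Gamma$. The $g$ sides of these selectors represent the $g$ lists. An element $u$ that represents the vector $a_u$ has profile $\gamma(e_0+e_a)+\enc(\theta a_u)$ if it is on the first side, and $\gamma(e_0+e_b)+\enc(\theta a_u)$ if it is on the second. There is also one singleton block, with profile $\gamma e_0+\enc(f_0)$.

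Every other block is a \emph{pair block}. It has two elements with mutual entry $1-(10/7)^2<-1$. The pair blocks and their two profiles are as follows.
\begin{itemize}
\item[(P1)] For each $i\in[2S]$: the profiles $\gamma e_0+\enc(f_i)$ and $\enc(f_i')$.
\item[(P2)] For each $j\in[J]$: the profiles $\gamma e_0$ and $\gamma(e_j^++e_j^-)$.
\item[(P3)] For each pair $\{z,z'\}$ of distinct anchors, except the pairs $\{z_a,z_b\}$ with $a,b\in[r]$ and the pairs $\{z_0,z_j^\pm\}$: the profiles $\gamma e_z$ and $\gamma e_{z'}$.
\item[(P4)] For each anchor $z$: the profile $\gamma e_z$ twice.
\end{itemize}
Let $k_0$ be the number of selectors and pair blocks. Add $k-k_0$ spare copies of one block of type (P3). Let $d_0$ be the total number of block elements.

For large $C$, all off-diagonal entries are admissible. The weights given by Lemma~\ref{lem:sphere} have a common denominator of size $O(\nu^5W)$, by which we scale them. It remains to prove that $(B,k,d_0)$ is equivalent to the instance of \textsc{List Sum}.

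Suppose that a block has an invertible matrix $B'$ after editing, and let $U$ have its profiles as rows. We call $U^\tr B'^{-1}U$ its \emph{contribution}. A pair block with profiles $\pi,\pi'$ and new entry $y\in(-1,1)$ contributes
\begin{equation}\label{eq:pair}
\frac{\pi\pi^\tr+\pi'\pi'^\tr-y(\pi\pi'^\tr+\pi'\pi^\tr)}{1-y^2}.
\end{equation}
Let $\Sigma$ be the sum of all contributions. For $1\le a<b\le r$, only the selector for $a,b$ contributes to $\Sigma_{z_az_b}$, and it contributes $\gamma^2\one_2^\tr\Gamma'^{-1}\one_1$.

Suppose that every selector is repaired. The ends of the edited pairs choose one vector from each list. Let $\bar a$ be the sum of these vectors. Since every list sums to zero, Lemma~\ref{lem:selector}(1) and~\eqref{eq:pair} give
\begin{equation}\label{eq:read}
\bigl(\Sigma_{z_0z_j^+}-\Sigma_{z_0z_j^-}\bigr)_{j\in[J]}
=4\gamma\eta\Bigl(\kappa\theta\bar a+f_0+\sum_{i=1}^{2S}\frac{f_i-y_if_i'}{1-y_i^2}\Bigr).
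\end{equation}
Here the $y_i$ are the new entries of the blocks (P1). The other pair blocks add nothing to these differences.

\smallskip
\emph{From vectors to a selection.} Consider a solution $(p_u)$ of \textsc{Gram Editing}. None of the $k$ selectors and pair blocks is positive semidefinite. So each contains exactly one edited pair, and no other pair is edited.

We claim that the vectors of each block are linearly independent. In a pair block, two distinct dependent unit vectors would be opposite. Their profiles would then be opposite, which they are not. In the selector for $a,b$, suppose that $\sum_uc_up_u=0$. Inner products with the vectors of $z_a$ and $z_b$ show that $c$ sums to zero on each side. Thus $\Gamma c=c$, while $\Gamma'c=0$. So $c=(\Gamma-\Gamma')c$ is supported on the edited pair $u,v$. If this pair meets both sides, the side sums give $c=0$. Otherwise $c_u=-c_v$, and $p_u\ne p_v$ gives $c=0$.

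Different blocks are orthogonal, so the block vectors form a basis of $\R^{d_0}$. Expanding the anchors in this basis shows that their Gram matrix is $\Sigma$. Hence $\Sigma=I$. The entries $\Sigma_{z_az_b}=0$ show that every selector is repaired. By~\eqref{eq:read}, system~\eqref{eq:system} holds with $\sigma=\kappa\theta\bar a$. Since $P$ is homogeneous, $P(\bar a)=0$.

\smallskip
\emph{From a selection to vectors.} Suppose that $P(\bar a)=0$ for some selection. Repair the selectors accordingly by Lemma~\ref{lem:selector}(2). Since $\|\kappa\theta\bar a\|_\infty\le12g/C$, we can edit the blocks (P1) with $|y_i|\le1/3$ so that~\eqref{eq:read} vanishes. Set the entries of the spare blocks to zero. The contributions so far, including that of the singleton, sum to a matrix with entries $O(\eta^2\nu^3)$. The hidden constant is independent of $C$.

As $y$ ranges over $(-1,1)$, the number $\tau=-y/(1-y^2)$ takes every real value, and $1/(1-y^2)\le1+|\tau|$. By~\eqref{eq:pair}, we can therefore use the blocks (P2) to cancel the equal entries at $(z_0,z_j^+)$ and $(z_0,z_j^-)$. We then use the blocks (P3) to cancel all remaining off-diagonal entries. The sum is now diagonal, and its entries are still $O(\eta^2\nu^3)$. For large $C$ they are less than $1-\gamma^2$. A block (P4) adds $2\gamma^2/(1+y)$ to one diagonal entry, and this can be any number greater than $\gamma^2$. So we can achieve $\Sigma=I$.

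The edited matrix is positive definite on the blocks, and its Schur complement on the anchors is zero. It is thus the Gram matrix of unit vectors in $\R^{d_0}$. These vectors are distinct, because every off-diagonal entry is admissible or lies in a positive definite block.
\end{proof}

\subsection{Encoding Boolean vectors by integers}\label{sec:encoding}

We evaluate polynomials on vectors coordinatewise. A map $\lambda\colon\{0,1\}^M\to\Z$ is a \emph{$(q,H)$-encoding} if
\[
R(\lambda(x_1),\lambda(x_2),\dots)=0\quad\Longrightarrow\quad R(x_1,x_2,\dots)=0
\]
for all $x_j\in\{0,1\}^M$ and every homogeneous integer polynomial $R$ of degree $q$ whose coefficients have absolute values summing to at most $H$. Such a polynomial involves at most $qH$ variables.

We use two known results. The first is a case of the Golod--Shafarevich criterion with prescribed splitting. The second is Banaszczyk's transference theorem.

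\begin{lemma}[see \cite{TV}]\label{lem:tower}
Let $K_0$ be a real quadratic field in which at least twelve primes ramify, and let $p$ be a prime unramified in $K_0$. Then $K_0$ has an infinite, totally real, unramified Galois pro-$2$ extension in which all primes above $p$ split completely.
\end{lemma}

\begin{lemma}[\cite{Ban}]\label{lem:ban}
The covering radius of a full lattice in $\R^h$, multiplied by the length of a shortest nonzero vector of its dual, is at most $h$.
\end{lemma}

\begin{lemma}\label{lem:encoding}
Fix $q\ge1$ and $H\ge2$. Given $M\ge2$, one can compute in time $O_{q,H}(4^M)$ a $(q,H)$-encoding of $\{0,1\}^M$ with values of absolute value at most $H^{O_q(M)}$.
\end{lemma}

\begin{proof}
We first prove existence for every length $b$. Fix one field $K_0$ as in Lemma~\ref{lem:tower}, and let $\Delta$ be the square root of its discriminant. Choose an unramified prime $p>H$ with $p=O(H)$. An infinite pro-$2$ group has open subgroups of every index $2^j$. Taking $b\le2^j<2b$ gives a totally real field $K\subset\R$ of degree $h<4b$ and discriminant $\Delta^h$, with distinct primes $\mathfrak p_1,\dots,\mathfrak p_b$ above $p$.

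The embeddings $\tau\colon K\to\R$ make the ring of integers $\mathcal O_K$ a lattice in $\R^h$. Its dual is the inverse different, whose nonzero elements have absolute field norm at least $\Delta^{-h}$. By the AM--GM inequality they have length at least $\sqrt h/\Delta$. Lemma~\ref{lem:ban} bounds the covering radius of $\mathcal O_K$ by $\Delta\sqrt h$; this estimate is due to Bayer-Fluckiger~\cite{BF}. By the Chinese remainder theorem and reduction modulo $p\mathcal O_K$, each $x\in\{0,1\}^b$ has an element $\alpha_x\in\mathcal O_K$ with
\[
\alpha_x\equiv x(i)\pmod{\mathfrak p_i}\quad(i\in[b]),\qquad \sum_\tau\tau(\alpha_x)^2\le hp^2\Delta^2 .
\]
Put $\lambda_0(x)=\lfloor Q\alpha_x\rfloor$, for a positive integer $Q$ chosen below.

Let $R$ be as in the definition, and suppose that $R(x_1,x_2,\dots)$ is nonzero in coordinate $i$. This coordinate has absolute value at most $H<p$. Hence $\alpha=R(\alpha_{x_1},\alpha_{x_2},\dots)$ is not in $\mathfrak p_i$, and so $\alpha\ne0$. Let $\mu_\tau=(1+\sum_j\tau(\alpha_{x_j})^2)^{1/2}\ge1$. Then $|\tau(\alpha)|\le H\mu_\tau^q$, and AM--GM gives
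\[
\prod_\tau\mu_\tau\le(1+qHp^2\Delta^2)^{h/2}\le H^{O_q(b)}.
\]
Since $\prod_\tau|\tau(\alpha)|\ge1$, we obtain $|\alpha|\ge H^{-O_q(b)}$. On the other hand, $Q^{-q}R(\lambda_0(x_1),\lambda_0(x_2),\dots)$ differs from $\alpha$ by at most $H^{O_q(b)}/Q$. A suitable $Q=H^{O_q(b)}$ therefore makes $\lambda_0$ an encoding. Its values satisfy $|\lambda_0|\le H^{c_qb}$ for an integer $c_q$ depending only on $q$.

To compute an encoding of length $M$, take $b=\lceil\frac12\log_2M\rceil$ and find such a map $\lambda_0$ by exhaustive search. There are $2^{O_{q,H}(\sqrt M\log M)}$ candidates, and each can be checked in time polynomial in $M$. Choose $\lceil M/b\rceil$ distinct primes $p_j>H^{1+qc_qb}$. Since $M\le4^b$, they can be taken of size $H^{O_q(b)}$. Split $x\in\{0,1\}^M$ into pieces $x^{(j)}$ of length $b$, padding with zeros. Let $\lambda(x)$ be the least nonnegative integer congruent to $\lambda_0(x^{(j)})$ modulo $p_j$ for all $j$.

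Then $\lambda(x)<\prod_jp_j\le H^{O_q(M)}$. If $R$ vanishes on values of $\lambda$, its value on the corresponding values of $\lambda_0$ in piece $j$ is divisible by $p_j$. That value has absolute value less than $p_j$, so it is zero. Thus $R$ vanishes on every piece.
\end{proof}

\subsection{From satisfiability to list sums}

\begin{proposition}\label{prop:sat}
Fix $q,T,g\ge2$. There is a circuit with $O_q(T)$ gates, computing a homogeneous polynomial $P$, with the following property. A $q$-CNF formula with $N$ variables and at most $TM$ clauses, where $M\ge2$, can be transformed into $(Tg)^{O_q(M)}$ instances of \textsc{List Sum} for $P$. The formula is satisfiable if and only if one of them is a yes-instance. Each has $g$ lists, $\nu=2^{\lceil N/g\rceil}+2$, and $W\le\nu(Tg)^{O_q(M)}$. Up to a constant factor, the transformation takes time $\nu^{O(1)}(Tg)^{O_q(M)}$.
\end{proposition}

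\begin{proof}
Repeat literals and clauses so that the clauses have exactly $q$ literals and fill an array with $T$ rows and $M$ columns. Add unused variables and split the variables into $g$ groups of size $\lceil N/g\rceil$.

For an assignment $\phi$ of one group, a row $t\in[T]$, and $i\in[q]$, define $x_{\phi,t,i}\in\{0,1\}^M$ as follows. It marks the columns in which the $i$th literal of the clause in row $t$ belongs to this group and is false under $\phi$. For assignments $\phi_1,\dots,\phi_g$ of the groups, the vector
\begin{equation}\label{eq:count}
\sum_{t=1}^T\prod_{i=1}^q\sum_{j=1}^gx_{\phi_j,t,i}
\end{equation}
counts the falsified clauses in each column. When expanded, it is a sum of $Tg^q$ monomials.

Take a $(q,H)$-encoding $\lambda$ with $H=2Tg^q$ from Lemma~\ref{lem:encoding}. Let $\mathcal G$ be the set of all sums of $Tg^q$ numbers of the form $\lambda(x_1)\cdots\lambda(x_q)$ with $x_1\cdots x_q=0$. All partial sums have absolute value $H^{O_q(M)}$. So $|\mathcal G|\le H^{O_q(M)}$, and dynamic programming computes $\mathcal G$ in time $H^{O_q(M)}$.

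Let $\mu$ be the value of~\eqref{eq:count} after each vector is replaced by its encoding. If the assignments satisfy the formula, every monomial of~\eqref{eq:count} vanishes, and so $\mu\in\mathcal G$. Conversely, let $\mu\in\mathcal G$. Subtract a sum witnessing this from the encoded expression. The result is a polynomial relation of degree $q$ with coefficient sum at most $H$ in absolute value. The encoding property shows that~\eqref{eq:count} is zero.

For each $\mu\in\mathcal G$ we create one instance. Its coordinates are $\sigma_{t,i}$ and three more, $\sigma',\sigma'',\sigma^*$, and its polynomial is
\[
P=\Bigl(\sum_{t=1}^T\prod_{i=1}^q\sigma_{t,i}-\sigma'(\sigma'')^{q-1}\Bigr)^2+(\sigma^*)^{2q}.
\]
Products are computed by $4ab=(a+b)^2-(a-b)^2$. List $j$ has one vector for each assignment $\phi$ of group $j$, with $\sigma_{t,i}=\lambda(x_{\phi,t,i})$ and $\sigma^*=0$. Its coordinates $(\sigma',\sigma'')$ are $(\mu,1)$ if $j=1$ and $(0,0)$ otherwise.

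Finally, add to list $j$ two vectors with $\sigma^*=2^j$ and $\sigma^*=-2^j$, choosing their other coordinates so that the list sums to zero. A selection that uses an added vector has $\sigma^*\ne0$ and is not a zero of $P$. Any other selection is a zero of $P$ exactly when the encoded value of~\eqref{eq:count} is $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume $\varepsilon<1$. By SETH, choose $q\ge2$ and $c$ so that $q$-CNF formulas with $N$ variables and at most $cN$ clauses cannot be decided in time $O(2^{(1-\varepsilon/4)N})$. Below, $o(1)$ refers to $k\to\infty$, and $N$ is large in terms of $k$.

Put $T=\lfloor k^{1/4}\rfloor$ and $M=\lceil cN/T\rceil$. The circuit of Proposition~\ref{prop:sat} has $S=O_q(k^{1/4})$ gates and does not depend on $g$. Let $r$ be the largest integer for which $k_0\le k$ in Proposition~\ref{prop:geometry}. Then $g=r(r-1)=(2-o(1))k$.

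Apply Propositions~\ref{prop:sat} and~\ref{prop:geometry} in turn. The resulting graphs have $n=\Theta(2^{N/g})$ vertices. Both $1/g$ and $\log(Tg)/T$ tend to zero. So the number of graphs, their weights, and the time to construct them are all at most $2^{o(1)N}$. For large $k$, the weights are therefore at most $n^{\varepsilon k}$.

An algorithm running in time $O(n^{(2-\varepsilon)k})$ would decide the formula in time
\[
2^{o(1)N}\cdot2^{(2-\varepsilon)kN/g}=2^{(1-\varepsilon/2+o(1))N}.
\]
For all sufficiently large $k$, this contradicts the choice of $q$ and $c$.
\end{proof}

\section{Conclusion}

With the dimension as part of the input, the exponent of Euclidean reweighting is at most $2k+O(1)$ and, under SETH, at least $2k-o(k)$. We have not determined the lower-order term. Our lower bound also needs dimension close to $n$, so the optimal exponent in a fixed dimension remains open.

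\begin{thebibliography}{99}
\bibitem{AAM} M.~Abrahamsen, A.~Adamaszek, and T.~Miltzow. The art gallery problem is $\exists\R$-complete. \emph{J. ACM} 69, 2022.
\bibitem{Ban} W.~Banaszczyk. New bounds in some transference theorems in the geometry of numbers. \emph{Math. Ann.} 296, 1993.
\bibitem{BPR} S.~Basu, R.~Pollack, and M.-F.~Roy. \emph{Algorithms in Real Algebraic Geometry}. Springer, second edition, 2006.
\bibitem{BF} E.~Bayer-Fluckiger. Upper bounds for Euclidean minima of algebraic number fields. \emph{J. Number Theory} 121, 2006.
\bibitem{BFGR} M.~Bentert, F.~V.~Fomin, P.~A.~Golovach, and M.~S.~Ramanujan. How to make shortest-path metrics Euclidean by reweighting a few edges. arXiv:2611.37591, 2026.
\bibitem{BFGRS} M.~Bentert, F.~V.~Fomin, P.~A.~Golovach, M.~S.~Ramanujan, and S.~Saurabh. When distances lie: Euclidean embeddings in the presence of outliers and distance violations. \emph{SoCG}, 2025. arXiv:2503.19093.
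\bibitem{BDMN} S.~Bhore, D.~Dey, A.~de~Mesmay, and A.~Newman. Fitting Euclidean distances with minimum disagreements. arXiv:2612.07493, 2026.
\bibitem{Chen} L.~Chen. On the hardness of approximate and exact (bichromatic) maximum inner product. \emph{Theory Comput.} 16, 2020.
\bibitem{Fan} C.~Fan. The approximation complexity of Euclidean metric repair. arXiv:2611.40693, 2026.
\bibitem{FGRS} F.~V.~Fomin, P.~A.~Golovach, M.~S.~Ramanujan, and S.~Saurabh. Algorithms for Euclidean distance matrix completion: Exploiting proximity to triviality. arXiv:2603.19447, 2026.
\bibitem{Gur} V.~Guruswami. Constructions of codes from number fields. \emph{IEEE Trans. Inform. Theory} 49, 2003.
\bibitem{IP} R.~Impagliazzo and R.~Paturi. On the complexity of $k$-SAT. \emph{J. Comput. System Sci.} 62, 2001.
\bibitem{IPZ} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. System Sci.} 63, 2001.
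\bibitem{Len} H.~W.~Lenstra, Jr. Codes from algebraic number fields. In \emph{Mathematics and Computer Science II}, CWI Monographs 4, 1986.
\bibitem{SXY} B.~Saha, Y.~Xu, and C.~Ye. Furthest pair requires quadratic time in superconstant dimension under SETH. arXiv:2606.25887, 2026.
\bibitem{Sch} I.~J.~Schoenberg. Remarks to Maurice Fr\'echet's article. \emph{Ann. of Math.} 36, 1935.
\bibitem{TV} M.~A.~Tsfasman and S.~G.~Vl\u{a}du\c{t}. Infinite global fields and the generalized Brauer--Siegel theorem. \emph{Moscow Math. J.} 2, 2002. arXiv:math/0205129.
\bibitem{Wil} R.~Williams. On the difference between closest, furthest, and orthogonal pairs: Nearly-linear vs barely-subquadratic complexity. \emph{SODA}, 2018.
\end{thebibliography}

\end{document}
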